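\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S^2}
\newcommand{\cH}{\mathcal H^1}
\newcommand{\cT}{\mathcal T}
\newcommand{\cC}{\mathcal C}
\newcommand{\nb}{\nabla}
\newcommand{\pd}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\sym}{\mathrm{sym}}
\newcommand{\norm}[1]{\|#1\|}
\renewcommand{\div}{\operatorname{div}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\tr}{tr}

\title{Large self-similar solutions of the Ericksen--Leslie system\\ with arbitrary Frank constants}
\author{Claude}
\date{Autonomous unpublished manuscript}

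\begin{document}
\maketitle

\begin{abstract}
We construct forward self-similar weak solutions of the three-dimensional Ericksen--Leslie system with the full Oseen--Frank energy and the full Leslie stress. The elastic constants are arbitrary positive numbers, the initial velocity may have any size, and the initial director may have a point defect of any degree. The profiles are smooth outside a compact set of finite length. The proof rests on a small-energy estimate that does not use a monotonicity formula.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper concerns the flow of a nematic liquid crystal out of a point defect. Such a fluid is described by a velocity $u$, a pressure $\pi$ and a unit vector field $d$, the director, which solve the Ericksen--Leslie system \cite{Eri,Les}. The system is invariant under
\begin{equation}\label{scaling}
(u,\pi,d)(x,t)\mapsto(\lambda u,\lambda^2\pi,d)(\lambda x,\lambda^2t),\qquad\lambda>0.
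\end{equation}
A solution on $\R^3\times(0,\infty)$ is \emph{forward self-similar} if all these maps fix it. Its initial velocity is then homogeneous of degree $-1$ and its initial director of degree $0$, as in the hedgehog $x/|x|$. We ask whether all such data, however large, have a self-similar solution.

For the Navier--Stokes equations this question was settled by Jia and \v Sver\'ak \cite{JS}. Other constructions and rougher data are in \cite{KT,BT,CW}, and the planar case is in \cite{AGKR,GLX}. The theory has been extended to damped viscoelastic fluids and to magnetohydrodynamics \cite{LLW,Lai}, which are semilinear systems without a pointwise constraint. For the harmonic map heat flow, self-similar solutions were found by Germain and Rupflin \cite{GR} under symmetry, and by Deruelle and Lamm \cite{DL} for Lipschitz data homotopic to a constant.

For liquid crystals, Wang's well-posedness theorem \cite{Wang} yields self-similar solutions of a simplified model when the data are small in $BMO^{-1}\times BMO$. Steady self-similar solutions of that model are studied in \cite{BW}. Large data in three dimensions are difficult even when the energy is finite. Lin and Wang \cite{LW} obtained weak solutions of the simplified model for directors in a hemisphere. With unequal elastic constants there are local strong solutions, see \cite{HLW} and its references, and global measure-valued solutions \cite{Las}.

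Unequal elastic constants destroy the monotonicity formula and the maximum principle, on which the compactness arguments of \cite{DL,LW} depend. We construct self-similar solutions without these tools. We know of no earlier construction of large self-similar solutions for the full system.

\subsection{The Ericksen--Leslie system}

Let $k_1,k_2,k_3>0$ and $k_0=\min k_i$. The Oseen--Frank energy density is
\[
W(d,\nb d)=\tfrac{k_1}2(\div d)^2+\tfrac{k_2}2(d\cdot\curl d)^2+\tfrac{k_3}2|d\times\curl d|^2+\tfrac{k_0}2\big(\tr(\nb d)^2-(\div d)^2\big).
\]
The last term is a null Lagrangian, so its coefficient does not affect the equations; we fix it as in \cite{HKL}. We write $W=W(z,Q)$, $b^{\tan}=b-(b\cdot d)d$, $(\nb u)_{ij}=\pd_ju_i$ and $(\div\sigma)_i=\pd_j\sigma_{ij}$. Let $A$ and $\Omega$ be the symmetric and antisymmetric parts of $\nb u$, and let $N=\pd_td+u\cdot\nb d-\Omega d$. The molecular field and the Leslie stress are
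\begin{gather*}
h=\big(\div\pd_QW(d,\nb d)-\pd_zW(d,\nb d)\big)^{\tan},\\
\sigma^L=\alpha_1(d\cdot Ad)\,d\otimes d+\alpha_2N\otimes d+\alpha_3d\otimes N+\alpha_4A+\alpha_5Ad\otimes d+\alpha_6d\otimes Ad.
\end{gather*}
With $\gamma_1=\alpha_3-\alpha_2$ and $\gamma_2=\alpha_6-\alpha_5$, the equations are
\begin{equation}\label{EL}
\begin{aligned}
\pd_tu+u\cdot\nb u+\nb\pi&=\div\sigma^L-(\nb d)^\top h,&\qquad\div u&=0,\\
\gamma_1N+\gamma_2(Ad)^{\tan}&=h,&|d|&=1.
\end{aligned}
\end{equation}
For smooth $d$ we have
\begin{equation}\label{Ericksen}
-(\nb d)^\top h=\div\big(WI-(\nb d)^\top\pd_QW\big),
\end{equation}
so the elastic force is the divergence of the Ericksen stress, up to a gradient. We assume only that the dissipation is positive definite: there is $c>0$ such that
\begin{equation}\label{diss}
\begin{split}
\alpha_1(d\cdot Ad)^2&+\alpha_4|A|^2+(\alpha_5+\alpha_6)|Ad|^2\\
&+(\alpha_2+\alpha_3+\gamma_2)N\cdot Ad+\gamma_1|N|^2\ge c(|A|^2+|N|^2)
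\end{split}
\end{equation}
for all $d\in\Sp$, $N\perp d$ and symmetric trace-free $A$. Parodi's relation is not needed.

By a \emph{weak solution} we mean a distributional solution of \eqref{EL} such that $u,\nb d\in L^\infty_tL^2_x$ and $\nb u,h\in L^2_{t,x}$ on bounded subsets of $\R^3\times(0,\infty)$, $h\cdot d=0$, and for a.e.\ $t$
\begin{equation}\label{weakh}
\int\pd_QW(d,\nb d):\nb(d\times\zeta)+\big(\pd_zW(d,\nb d)+h\big)\cdot(d\times\zeta)\,dx=0\quad\forall\zeta\in C_c^\infty(\R^3;\R^3).
\end{equation}
A self-similar solution is determined by its profile $(U,P,D,H)$:
\begin{equation}\label{profile}
u=t^{-1/2}U(y),\quad\pi=t^{-1}P(y),\quad d=D(y),\quad h=t^{-1}H(y),\qquad y=x/\sqrt t.
\end{equation}

\begin{thm}\label{main}
Let $k_1,k_2,k_3>0$ and assume \eqref{diss}. Let $u_0\in C^\infty(\R^3\setminus\{0\};\R^3)$ be divergence free and homogeneous of degree $-1$, and let $d_0\in C^\infty(\R^3\setminus\{0\};\Sp)$ be homogeneous of degree $0$. Then \eqref{EL} has a self-similar weak solution such that, for all $t>0$,
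\begin{equation}\label{bounds}
\begin{gathered}
\norm{u(t)-u_0}_{L^2(\R^3)}+\norm{\nb d(t)-\nb d_0}_{L^2(\R^3)}+\norm{d(t)-d_0}_{L^6(\R^3)}\le Ct^{1/4},\\
\norm{\nb u(t)}_{L^2(\R^3)}+\norm{h(t)}_{L^2(\R^3)}\le Ct^{-1/4}.
\end{gathered}
\end{equation}
Moreover, there is a compact set $\Sigma\subset\R^3$ with $\cH(\Sigma)<\infty$ such that the profile is smooth in $\R^3\setminus\Sigma$. In particular, the solution is classical for $x\notin\sqrt t\,\Sigma$.
\end{thm}

\noindent\textit{Comments on Theorem \ref{main}:}
\begin{enumerate}
\item No size, symmetry, range or homotopy condition is imposed on the data, and the Frank constants need not be close to each other.

\item The set $\Sigma$ cannot be empty if $d_0|_{\Sp}$ has nonzero degree. Indeed, \eqref{bounds} gives $D(\rho\,\cdot)\to d_0$ in $H^1(\Sp)$ along a sequence $\rho\to\infty$, so $D$ has nonzero degree on some sphere. Our bound on the size of $\Sigma$ is the one obtained in \cite{DL} for the harmonic map flow. We do not know whether $\Sigma$ can be taken finite.

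\item The elastic force is understood as the locally integrable function $-(\nb d)^\top h$, a form also used for penalized models, e.g.\ in \cite{EmL}. In this form the equations hold across $\Sigma$ with no defect measure. We assert \eqref{Ericksen} only away from $\Sigma$; see Remark \ref{rem-stress}.
\end{enumerate}

\subsection{Strategy of the proof}

\paragraph{Approximation.} We penalize the constraint in the profile equations, as in \cite{DL}, and solve them on large balls by the Leray--Schauder theorem, as in \cite{KT}. Penalization alone leaves a system with critical growth in $\nb D$. We therefore also switch off the anisotropic part of $W$ at large gradients, slowly enough to keep $W$ convex in $\nb D$.

\paragraph{A priori bound.} The velocity is compared with a background field that is cut off on a large ball, as in \cite{BT}. For the director, the self-similar drift turns the energy identity into a Pohozaev identity. Its boundary term is handled by convexity, as in Knops and Stuart \cite{KS}. The dependence of $W$ on $d$ leaves a far-field error that the elastic energy does not control. Self-similarity converts radial derivatives into time derivatives, and this allows us to bound that error by the dissipation.

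\paragraph{Small-energy estimate.} The main step is Theorem \ref{small}: small energy on one ball gives an $H^2$ bound independent of the penalization. We argue by contradiction and blow up a concentration of least energy per unit length. The limit carries a divergence-free stress measure, as in \cite{AS,Lin}. Here that measure is not known to be symmetric, and we use only that its trace is positive. This prevents its support from having an end, and minimality then isolates a single strand. At a finer scale the strand has a gap. Next to the gap it must turn back, which doubles its energy per unit length and gives a contradiction.

\subsection{Organization and notation}

Section \ref{S2} introduces the penalized system, and Section \ref{S3} proves the small-energy estimate. In Section \ref{S4} we construct approximate profiles with uniform bounds. In Section \ref{S5} we pass to the limit.

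We write $B_r(y)$ for open balls, $B_r=B_r(0)$, $\cH$ for one-dimensional Hausdorff measure, and $\mu|_S$ for the restriction of a measure to $S$. Constants may depend on the material coefficients and, in Sections \ref{S4} and \ref{S5}, on the data. We use three standard facts.
\begin{itemize}
\item[(F1)] If $\mu$ is a Radon measure and $\limsup_{r\to0}\mu(B_r(y))/(2r)\ge\theta$ on a Borel set $S$, then $\mu\ge\theta\cH|_S$ \cite[Theorem 2.56]{AFP}.
\item[(F2)] If $\psi$ is real and $1$-Lipschitz and $S$ is Borel, then $\cH(S)\ge\int\#(S\cap\{\psi=t\})\,dt$ \cite[2.10.11]{Fed}.
\item[(F3)] A compact subset of $\R^3$ with finite $\cH$ measure has zero Newtonian capacity \cite[Section 4.7]{EG}.
\end{itemize}

\section{The penalized system}\label{S2}

By \eqref{diss}, $\gamma_1>0$. Replacing $(u,d)(x,t)$ by $(\lambda u,d)(x,\lambda t)$ multiplies the $\alpha_i$ by $\lambda$ and the $k_i$ by $\lambda^2$. So we assume $\gamma_1=1$. Fix $\kappa\in C_c^\infty(\R^3\setminus\{0\};[0,1])$ equal to $1$ near $\Sp$.

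\begin{lem}\label{visc}
There are linear maps $(M,b)\mapsto\sigma(z;M,b)$ and $M\mapsto\Gamma(z)M$, smooth and bounded in $z\in\R^3$, with $z\cdot\Gamma(z)M=0$, such that \eqref{EL} for self-similar solutions reads
\begin{equation}\label{prof}
\begin{gathered}
-\div\sigma(D;\nb U,H)+Z\cdot\nb U-\tfrac12U+(\nb D)^\top H+\nb P=0,\qquad\div U=0,\\
H=Z\cdot\nb D+\Gamma(D)\nb U,\qquad Z:=U-\tfrac12y.
\end{gathered}
\end{equation}
For all $z,b\in\R^3$ and all trace-free matrices $M$,
\begin{equation}\label{coer}
\sigma(z;M,b):M+|b|^2-b\cdot\Gamma(z)M\ge c\big(|M^{\sym}|^2+|b|^2\big).
\end{equation}
\end{lem}

\begin{proof}
For $d\in\Sp$ and $M=A+\Omega$, put $\Gamma(d)M=-\Omega d+\gamma_2(Ad)^{\tan}$. Let $\sigma(d;M,b)$ be $\sigma^L$ with $N=b^{\tan}-\gamma_2(Ad)^{\tan}$. This gives \eqref{prof}. Since $\sigma^L:\Omega=-b\cdot\Omega d$, the left side of \eqref{coer} equals $\sigma^L:A+b\cdot N+(b\cdot d)^2$. This is the left side of \eqref{diss} plus $(b\cdot d)^2$, so \eqref{coer} holds on $\Sp$. It is preserved by the extensions $\kappa(z)\sigma(z/|z|;M,b)+(1-\kappa(z))M^{\sym}$ and $\kappa(z)\Gamma(z/|z|)$.
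\end{proof}

For unit vector fields we have $W=\frac{k_0}2|\nb d|^2+W_1(d,\nb d)$, where
\[
W_1(d,\nb d)=\tfrac12\kappa(d)\big[(k_1-k_0)(\div d)^2+(k_2-k_0)(d\cdot\curl d)^2+(k_3-k_0)|d\times\curl d|^2\big].
\]
We use this expression to extend $W$ off the sphere; the choice of extension does not affect \eqref{weakh}. Note that $W_1(z,\cdot)$ is a nonnegative quadratic form.

Choose a smooth nonincreasing $\chi:[0,\infty)\to[0,1]$ with compact support, equal to $1$ on $[0,1]$, for which $\sup(|s\chi'|+|s^2\chi''|)$ is small. A slowly varying function of $\log s$ will do. For $\e>0$ set
\[
W_\e(z,Q)=\tfrac{k_0}2|Q|^2+\chi(\e|Q|)W_1(z,Q),\qquad F_\e(z)=\frac{g(z)^2}{2\e^2},\qquad g(z)=\sqrt{1+|z|^2}-\sqrt2.
\]
The function $g$ vanishes exactly on $\Sp$, its first two derivatives are bounded, $g'(z)$ is parallel to $z$, and $|g|+|g'|\ge c$. By the choice of $\chi$, uniformly in $\e$,
\begin{equation}\label{convex}
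\pd_Q^2W_\e\ge k_0/2,\qquad|\pd_z^j\pd_Q^lW_\e|\le C|Q|^{2-l}\quad(j+l\le2).
\end{equation}
For an $\R^3$-valued map $D\in H^2_\loc$ define
\begin{equation}\label{defs}
\begin{gathered}
e=W_\e(D,\nb D)+F_\e(D),\qquad w=\big(\nb D,\ g(D)/\e\big),\\
H=\div\pd_QW_\e-\pd_zW_\e-F_\e'(D),\qquad T=eI-(\nb D)^\top\pd_QW_\e.
\end{gathered}
\end{equation}
Then $e$ is comparable to $|w|^2$. The rescaled map $D(y_0+r\,\cdot)$ has parameter $\e/r$. Its integrals of $e$ and $|H|^2$ over $B_1$ are $r^{-1}\int_{B_r(y_0)}e$ and $r\int_{B_r(y_0)}|H|^2$.

\begin{lem}\label{stress}
For $D\in H^2_\loc$ we have
\begin{gather}
\div T=-(\nb D)^\top H,\qquad|T|\le Ce,\qquad\tr T\ge e,\label{T}\\
k_0\Delta D=H+F_\e'(D)+f_0+\div f_1,\qquad|f_0|\le C\e^{-2},\quad|f_1|\le C\e^{-1}.\label{semi}
\end{gather}
These statements and \eqref{convex} remain true, with the same constants, if $W_1$ and $F_\e$ are multiplied by $\tau\in[0,1]$.
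\end{lem}

\begin{proof}
The first identity is the chain rule, and the bound on $|T|$ follows from \eqref{convex}. Since $\chi'\le0\le W_1$, we have $Q:\pd_QW_\e\le2W_\e$, and so $\tr T\ge W_\e+3F_\e$. Finally, \eqref{semi} holds because $\chi(\e|Q|)W_1$ vanishes for $|Q|\ge C/\e$.
\end{proof}

\section{A small-energy estimate}\label{S3}

This section does not involve the fluid. We use the notation \eqref{defs}, and all constants are independent of $\e$.

\begin{thm}\label{small}
There are $\theta_1,C>0$ such that, if $\e>0$, $D\in H^2(B_r;\R^3)$ and
\[
\frac1r\int_{B_r}e+r\int_{B_r}|H|^2\le\theta_1,
\]
then
\[
\int_{B_{r/2}}|\nb^2D|^2+|F_\e'(D)|^2+\e^{-2}F_\e(D)\le C\int_{B_r}r^{-2}e+|H|^2.
\]
\end{thm}

We first prove this under the assumption that the energy is small on all balls.

\begin{lem}\label{morrey}
There is $\delta>0$ with the following property. Let $D\in H^2(B_r)$ satisfy $\int_{B_s(y)}e\le\delta s$ whenever $B_s(y)\subset B_r$. Then, with $\eta(y)=r-|y|$,
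\[
\int_{B_r}\eta^2\big(|\nb w|^2+|F_\e'(D)|^2+\e^{-2}F_\e(D)\big)\le C\int_{B_r}e+r^2|H|^2.
\]
\end{lem}

\begin{proof}
The definition of $H$ and the bound $|g|+|g'|\ge c$ give
\begin{equation}\label{pot}
\e^{-2}|g(D)|\le C\big(|F_\e'(D)|+F_\e(D)\big)\le C\big(|\nb^2D|+|w|^2+|H|\big).
\end{equation}
Multiply the definition of $H$ by $\pd_l(\eta^2\pd_lD)$ and integrate. Since $\pd_QW_\e\in H^1$ and $\eta^2\pd_lD\in H_0^1$, the first term equals $\int\pd_l(\pd_QW_\e):\nb(\eta^2\pd_lD)$. The potential term equals
\[
\int\eta^2\big(|\nb g(D)|^2/\e^2+\e^{-2}g(D)\,g''(D)(\pd_lD,\pd_lD)\big).
\]
From \eqref{convex}, \eqref{pot} and Young's inequality we obtain
\begin{equation}\label{cacc}
\int\eta^2|\nb w|^2\le C\int\eta^2|w|^4+C\int|w|^2+\eta^2|H|^2.
\end{equation}

We estimate the quartic term by Hedberg's argument \cite{Hed}. Let $\mathcal M$ be the maximal function of $\eta|\nb w|1_{B_r}$. Comparing $w(y)$ with its mean over $B_\rho(y)$ gives, for a.e.\ $y$ and all $\rho\le\eta(y)/2$,
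\[
|w(y)|\le C_1\sqrt\delta/\rho+C\rho\,\mathcal M(y)/\eta(y).
\]
Where $\eta|w|\ge4C_1\sqrt\delta$, take $\rho=2C_1\sqrt\delta/|w|$. It follows that $\eta|w|^2\le C\sqrt\delta(\mathcal M+|w|)$ a.e.\ in $B_r$, and hence
\[
\int\eta^2|w|^4\le C\delta\int\eta^2|\nb w|^2+|w|^2.
\]
For small $\delta$ we can absorb this in \eqref{cacc}, whose left side is finite. The remaining terms are bounded by \eqref{pot}, since $\e^{-2}F_\e=\frac12(\e^{-2}g)^2$.
\end{proof}

Fix this $\delta$, and call a ball $B_s(y)$ \emph{heavy} if $\int_{B_s(y)}e>\delta s$. This notion is invariant under rescaling. By H\"older's inequality, a heavy ball satisfies
\begin{equation}\label{radius}
\delta\le Cs\norm{w}_{L^6(B_s(y))}^2.
\end{equation}
In particular, for a fixed $\e$ and a fixed $H^2$ map, the radii of heavy balls are bounded below.

We next describe limits of maps with small energy. Let $O$ be $B_1$ or $\R^3$. Consider parameters $\e_k$, positive numbers $\theta_k\to0$, and $H^2$ maps $D_k$ which, on each compact $K\subset O$, are defined for large $k$ and satisfy
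\begin{equation}\label{blow}
\int_Ke_k=O(\theta_k),\qquad\int_K|H_k|^2=o(\theta_k).
\end{equation}
After passing to a subsequence, $\theta_k^{-1}e_k\,dy$ converges weakly to a Radon measure $\mu$ on $O$, and the sets $\{(y,s):B_s(y)\text{ is heavy for }D_k\}$ converge in the sense of Kuratowski in $O\times[0,\infty)$. Let $S$ be the relatively closed set of those $y\in O$ for which $(y,0)$ belongs to the limit.

Every point of $S$ is a limit of heavy balls with vanishing radii. Heavy balls inside a fixed compact set have radii $O(\theta_k)$. Hence every point of $O\setminus S$ has a neighborhood that contains no heavy ball for large $k$.

\begin{lem}\label{ends}
In this setting, suppose that
\begin{equation}\label{dens}
\liminf_{\rho\to0}\frac{\mu(B_\rho(y))}{2\rho}\ge1\qquad\text{for all }y\in S.
\end{equation}
Then $\mu\ge\cH|_S$. Moreover, let $G\ne\R^3$ be open with $\overline G\subset O$, $\mu(G)<\infty$ and $S\cap G\ne\emptyset$. Then $S\cap\pd G$ contains at least two points.
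\end{lem}

\begin{proof}
The first claim is (F1). It implies that $S$ is Lebesgue null. Assume now that $S\ne\emptyset$.

We have $\e_k\to0$. Otherwise $\e_k\ge c$ along a subsequence. Then \eqref{semi}, the bound $|F'_\e|\le|w|/\e$ and interior estimates for the Laplacian bound $\nb D_k$ in $L^6_\loc$. Also $g(D_k)/\e_k$ is bounded in $H^1_\loc$. So $w_k$ is bounded in $L^6_\loc$, and \eqref{radius} gives $S=\emptyset$.

\emph{The linearized map.} Let $\xi_k$ be the mean of $D_k$ over a fixed ball. Along a subsequence, $v_k=(D_k-\xi_k)/\sqrt{\theta_k}$ converges weakly in $H^1_\loc(O)$ to some $v$. Since $g(D_k)/\sqrt{\theta_k}=O(\e_k)$ in $L^2_\loc$, we may assume $\xi_k\to\xi\in\Sp$. Taking the gradient of the same quantity gives $\xi\cdot\pd_jv=0$ for all $j$. As $F'_\e$ is parallel to $g'$,
\[
\pd_j\big(g'(D_k)\times\pd_{Q_j}W_{\e_k}\big)=O(|\nb D_k|^2+|H_k|),
\]
where $Q_j$ is the $j$-th column of $Q$. Divide by $\sqrt{\theta_k}$. The right side tends to zero in $L^1_\loc$, while $D_k\to\xi$ and $\chi(\e_k|\nb D_k|)\to1$ locally in measure. Therefore
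\[
\xi\times\div\pd_QW(\xi,\nb v)=0\quad\text{in }O.
\]
This is a strongly elliptic system with constant coefficients for the $\xi^\perp$-valued map $v$. Thus $v$ is smooth in all of $O$, and
\[
T_v=W(\xi,\nb v)I-(\nb v)^\top\pd_QW(\xi,\nb v)
\]
is divergence free in $O$.

\emph{The concentrated stress.} By Lemma \ref{morrey}, $v_k$ is bounded in $H^2_\loc(O\setminus S)$ and $\theta_k^{-1}F_{\e_k}(D_k)\to0$ in $L^1_\loc(O\setminus S)$. Put $\nu=\mu|_S$. Along a further subsequence,
\[
\mu=W(\xi,\nb v)\,dy+\nu,\qquad\theta_k^{-1}T_k\,dy\rightharpoonup T_v\,dy+\cT,
\]
where the matrix-valued measure $\cT$ is carried by $S$. By \eqref{dens} and the smoothness of $v$, the support of $\nu$ is $S$. By \eqref{T} and \eqref{blow},
\[
\div\cT=0\ \text{ in }O,\qquad|\cT|\le C\nu,\qquad\tr\cT\ge\nu.
\]

Suppose that $S\cap\pd G\subset\{p\}$ for some $p\in\pd G$. Then $\cT|_G$ is a finite measure on $\R^3$ whose divergence vanishes outside $\{p\}$. Take $\zeta\in C_c^\infty(B_2)$ equal to $1$ on $B_1$, and test with
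\[
(y-p)\big[\zeta((y-p)/R)-\zeta(R(y-p))\big].
\]
The gradient of this field is bounded uniformly in $R$, and tends to $I$ at each $y\ne p$ as $R\to\infty$. Hence $\nu(G)\le\tr\cT(G)=0$. This contradicts $S\cap G\ne\emptyset$.
\end{proof}

The next proposition replaces the monotonicity formula. Its penalty term keeps the argument away from the boundary and makes $H$ negligible.

\begin{prop}\label{lower}
There is $\theta_0>0$ with the following property. Let $D\in H^2(B_1)$ and $\int_{B_1}|H|^2\le1$. If $B_s(x)$ is heavy and $s\le r\le1-|x|$, then
\[
\Theta(x,r):=\frac1{2r}\int_{B_r(x)}e+\Big(\frac r{1-|x|}\Big)^{1/2}\ge\theta_0.
\]
\end{prop}

\begin{proof}
Otherwise there are $\e_k$ and $D_k$ for which the infimum $\theta_k$ of $\Theta$ over all such pairs $(x,r)$ tends to zero. By \eqref{radius}, $\theta_k>0$. We pass to subsequences without further comment.

\emph{Step 1: the first blow-up.} Choose an admissible pair with $\Theta(x_k,r_k)\le(1+1/k)\theta_k$. Then $r_k\le4\theta_k^2(1-|x_k|)$. Rescale $B_{r_k}(x_k)$ to $B_1$ and keep the notation. We get
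\[
\int_{B_1}e_k\le2(1+1/k)\theta_k,\qquad\int_{B_1}|H_k|^2\le4\theta_k^2,
\]
and there is a heavy ball in $B_1$ centered at $0$. For large $k$, the definition of $\theta_k$ gives
\begin{equation}\label{minimal}
\int_{B_\rho(y)}e_k\ge2\rho\,\theta_k(1-3\sqrt\rho)\quad\text{if $y\in B_1$, $B_s(y)$ is heavy and $s\le\rho\le1$.}
\end{equation}
So \eqref{blow} and \eqref{dens} hold with $O=B_1$, and the limit satisfies $0\in S$ and $\mu(B_1)\le2$.

By Lemma \ref{ends}, $S$ meets each sphere $\pd B_t$, $0<t<1$, at least twice. In view of (F2) and $\mu(B_1)\le2$, it does so exactly twice for a.e.\ $t$, and the image of $\mu$ under $y\mapsto|y|$ is exactly $2\,dt$.

\emph{Step 2: a single strand.} Fix $t_0$ with $S\cap\pd B_{t_0}=\{p_1,p_2\}$. Choose $a>0$ so that the balls $\overline B_{2a}(p_i)$ are disjoint and lie in $B_1$. Since $S$ is closed, there is $\ell\in(0,1-t_0)$ such that
\begin{equation}\label{split}
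S\cap\{t_0\le|y|\le t_0+\ell\}\subset B_a(p_1)\cup B_a(p_2).
\end{equation}
Let $J=(t_0,t_0+\ell)$. Then
\begin{equation}\label{cross}
S\cap\pd B_t\cap B_a(p_i)\ne\emptyset\qquad(t\in J,\ i=1,2).
\end{equation}
Indeed, otherwise the boundary of $G=B_{t_0}\cup(B_t\cap B_a(p_i))$ would meet $S$ in only one point, contrary to Lemma \ref{ends}.

The closed shell in \eqref{split} has $\mu$-measure $2\ell$. By \eqref{cross} and (F2), at least $\ell$ of it lies in $B_a(p_2)$. Therefore
\[
\mu(\overline\cC)\le\ell,\qquad\text{where }\cC=\{y\in B_{2a}(p_1):|y|\in J\}.
\]

\emph{Step 3: a gap in the strand.} Let $m_k$ be the image of $\theta_k^{-1}e_k1_\cC\,dy$ under $y\mapsto|y|$. Then $m_k(\R)\le\ell+o(1)$. By F.~Riesz's rising sun lemma, each one-sided maximal function of $m_k$ exceeds $\Lambda$ on a set of length at most $m_k(\R)/\Lambda$. Since $\frac23+\frac1{30}<\frac45$, we can choose $t_k\in[t_0+\frac\ell{10},t_0+\frac{9\ell}{10}]$ with
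\begin{equation}\label{sun}
m_k([t_k,t_k+s])\le\tfrac32s,\qquad m_k([t_k-s,t_k])\le30s\qquad\text{for all }s>0.
\end{equation}
We may assume $t_k\to t_\infty\in J$. Define
\[
\lambda_k=\inf\{|y|-t_k:\ B_s(y)\subset\cC\text{ is heavy for }D_k,\ |y|\ge t_k\}.
\]
Applying \eqref{cross} with $t$ slightly larger than $t_\infty$ shows that $\lambda_k\to0$. For each ball in this infimum, \eqref{sun} gives $\delta s\le32\theta_k(|y|-t_k+s)$. Hence, for large $k$,
\begin{equation}\label{tiny}
s\le C\theta_k(|y|-t_k).
\end{equation}
Together with \eqref{radius}, this shows that $\lambda_k>0$. Choose such a ball with center $y_k$ satisfying $|y_k|-t_k\le(1+1/k)\lambda_k$. The points $y_k$ converge to a point of $S\cap\overline\cC\cap\pd B_{t_\infty}$. By \eqref{split}, that point lies in the open set $\cC$.

\emph{Step 4: the second blow-up.} Let $z_k=t_ky_k/|y_k|$ and $n=\lim y_k/|y_k|$, and consider the maps $D_k(z_k+\lambda_ky)$. The rescaled sets $\cC$ exhaust $\R^3$, and
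\[
(|z_k+\lambda_ky|-t_k)/\lambda_k\to y\cdot n
\]
locally uniformly. By \eqref{sun}, these maps satisfy \eqref{blow} with $O=\R^3$ and the same $\theta_k$. Let $\mu'$ and $S'$ be their limits. Condition \eqref{dens} follows from \eqref{minimal}. From \eqref{tiny}, the definition of $\lambda_k$, and \eqref{sun}, respectively, we get
\[
n\in S',\qquad S'\cap\{0<y\cdot n<1\}=\emptyset,\qquad\mu'(\{0<y\cdot n<s\})\le\tfrac32s.
\]
For $s>1$, apply Lemma \ref{ends} to $G=\{\frac12<y\cdot n<s\}$. It shows that $S'$ meets the plane $\{y\cdot n=s\}$ at least twice. By (F2), $2(s-1)\le\frac32s$ for all $s>1$. This is false for $s=5$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{small}]
Rescale to $r=1$. Choose $\rho\le\frac14$ and then $\theta_1\le1$ so that $\theta_1/(2\rho)+2\sqrt\rho<\theta_0$. Let $y\in B_{1/2}$. If $B_\rho(y)$ contained a heavy ball with center $x$, then $\Theta(x,\rho)<\theta_0$, which is impossible. So Lemma \ref{morrey} applies on each $B_\rho(y)$, and a finite covering finishes the proof.
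\end{proof}

\section{Approximate profiles and their a priori bounds}\label{S4}

Let $\zeta_0$ be smooth, equal to $0$ on $B_{1/2}$ and to $1$ outside $B_1$. For $R_0\ge1$, to be fixed below, define the background fields
\[
D_*=\zeta_0d_0,\qquad U_*=\curl\big(\zeta_0(y/R_0)\,u_0\times y\big).
\]
By homogeneity, $\curl(u_0\times y)=u_0$, so $U_*=u_0$ outside $B_{R_0}$. With $C$ independent of $R_0$,
\[
|U_*|\le C(R_0+|y|)^{-1},\qquad|\nb U_*|\le C(R_0+|y|)^{-2}.
\]
The field $f_*=U_*\cdot\nb U_*-\frac12(U_*+y\cdot\nb U_*)$ belongs to $L^2(\R^3)$. We take $R>R_0$ and $\e\norm{\nb D_*}_\infty\le1$, and look for
\[
U=U_*+V,\qquad D=D_*+\phi,\qquad V\in H^1_{0,\sigma}(B_R),\quad\phi\in H^2\cap H^1_0(B_R),
\]
where the subscript $\sigma$ means divergence free.

For $\tau\in[0,1]$, let $W^\tau_\e$, $H$ and $T$ be defined as in Section \ref{S2}, with $\tau W_1$ and $\tau F_\e$ in place of $W_1$ and $F_\e$. Put $\sigma_\tau(z;M,b)=\tau\sigma(z;M,b)+(1-\tau)M^{\sym}$. We consider the following system in $B_R$:
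\begin{align}
&-\div\sigma_\tau(D;\nb U,H)+\tau\big(Z\cdot\nb U-\tfrac12U+(\nb D)^\top H\big)+\nb P=0,\label{ap1}\\
&H=\tau\big(Z\cdot\nb D+\Gamma(D)\nb U\big).\label{ap2}
\end{align}
Inequality \eqref{coer} holds for $(\sigma_\tau,\tau\Gamma)$, uniformly in $\tau$.

\begin{prop}\label{apriori}
There are $R_0$ and $C$, independent of $\e$, $R$ and $\tau$, such that every solution of \eqref{ap1}--\eqref{ap2} satisfies
\[
X^2:=\int_{B_R}|\nb V|^2+|H|^2+\tau|V|^2+\tau|\nb\phi|^2+\tau^2F_\e(D)\le C.
\]
\end{prop}

\begin{proof}
Test \eqref{ap1} with $V$ and \eqref{ap2} with $H$, and add. The terms $(V\cdot\nb D)\cdot H$ cancel. Since $\div Z=-\frac32$, we obtain
\begin{equation}\label{energy}
\begin{split}
\int\sigma_\tau:\nb U+|H|^2&-\tau H\cdot\Gamma\nb U+\frac\tau4|V|^2+\frac\tau2(y\cdot\nb D)\cdot H\\
&=\int\sigma_\tau:\nb U_*+\tau(U_*\cdot\nb D)\cdot H-\tau(V\cdot\nb U_*+f_*)\cdot V.
\end{split}
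\end{equation}
The functions $\nb U_*$, $|U_*||\nb D_*|$ and $f_*$ are in $L^2(\R^3)$. So the right side is at most $CR_0^{-1}X^2+C(R_0)(X+1)$.

\emph{The drift term.} Let $n=y/R$ on $\pd B_R$. By \eqref{T},
\[
\int_{B_R}(y\cdot\nb D)\cdot H=\int_{B_R}\tr T-R\int_{\pd B_R}Tn\cdot n.
\]
Write $W_*=W_\e^\tau(D_*,\nb D_*)$. On $\pd B_R$ we have $D=D_*$, $F_\e(D)=0$ and $\nb D-\nb D_*=\pd_nD\otimes n$. Convexity gives there
\[
Tn\cdot n=W_\e^\tau(D_*,\nb D)+\pd_QW_\e^\tau(D_*,\nb D):(\nb D_*-\nb D)\le W_*.
\]
Outside $B_1$ the function $W_*$ is homogeneous of degree $-2$, so $R\int_{\pd B_R}W_*\le\int_{B_R}W_*+C$. Hence
\[
\int(y\cdot\nb D)\cdot H\ge\int\big(W_\e^\tau(D,\nb D)-W_*+\tau F_\e(D)\big)-C.
\]
By \eqref{convex}, replacing $D$ by $D_*$ changes $W_\e^\tau(D,\nb D_*)$ by at most $C|y|^{-2}|\phi|$. It changes $\pd_QW_\e^\tau(D,\nb D_*)$ by at most $C|y|^{-1}\min(1,|\phi|)$. Uniform convexity and Young's inequality then give
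\[
W_\e^\tau(D,\nb D)-W_*\ge\pd_QW_\e^\tau(D_*,\nb D_*):\nb\phi+\tfrac{k_0}8|\nb\phi|^2-C|y|^{-2}|\phi|.
\]
We integrate the first term by parts and use $|\div\pd_QW_\e^\tau(D_*,\nb D_*)|\le C|y|^{-2}$. This yields
\[
\int(y\cdot\nb D)\cdot H\ge\int\big(\tfrac{k_0}8|\nb\phi|^2+\tau F_\e(D)\big)-CY-C,\qquad Y:=\int_{B_R}\frac{|\phi|}{|y|^2}.
\]
Insert this in \eqref{energy}, use \eqref{coer} and Korn's inequality for $V$, and fix $R_0$ large. We find
\begin{equation}\label{XY}
X^2\le C+C\tau Y.
\end{equation}

\emph{The far field.} Extend $\phi$ by zero and let $L\ge1$. On almost every ray, $\int_L^\infty|\phi|\,dr\le\int_L^\infty r|\pd_r\phi|\,dr$. Also $y\cdot\nb D_*=0$ outside $B_1$. Therefore
\[
Y\le CL^{1/2}\norm{\phi}_{L^6}+\int_{B_R\setminus B_L}\frac{|y\cdot\nb D|}{|y|^2}.
\]
Equation \eqref{ap2} bounds the radial derivative:
\[
\tau|y\cdot\nb D|\le C\big(|H|+|\nb U|\big)+C\tau\big(|V|+|y|^{-1}\big)\big(|\nb\phi|+|y|^{-1}\big).
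\]
The Sobolev and Cauchy--Schwarz inequalities now give $\tau Y\le CL^{-2}X^2+C(L)(X+1)$. Taking $L$ large in \eqref{XY} proves the claim.
\end{proof}

\begin{prop}\label{exist}
The system \eqref{ap1}--\eqref{ap2} has a solution for $\tau=1$.
\end{prop}

\begin{proof}
Let $\mathcal X=H^1_{0,\sigma}(B_R)\times W_0^{1,4}(B_R)$. In this proof constants may depend on $\e$ and $R$. Given $\tau$ and $(\tilde V,\tilde\phi)\in\mathcal X$, form $\tilde U,\tilde D,\tilde Z$ as above and put $\tilde H=\tau(\tilde Z\cdot\nb\tilde D+\Gamma(\tilde D)\nb\tilde U)\in L^2$.

First solve
\[
\div\pd_QW_\e^\tau(\tilde D,\nb D)=\pd_zW_\e^\tau(\tilde D,\nb\tilde D)+\tau F_\e'(\tilde D)+\tilde H,\qquad\phi=D-D_*\in H_0^1.
\]
The right side is in $L^2$. The field $\pd_QW_\e^\tau(\tilde D(y),Q)$ is uniformly monotone and Lipschitz in $Q$, and its $y$-derivative is bounded by $C|\nb\tilde D|$. So there is a unique solution, depending continuously in $H^1$ on $(\tau,\tilde V,\tilde\phi)$. Difference quotients bound it in $H^2(B_R)$ on bounded subsets of $\mathcal X$. The solution map is therefore continuous and compact into $W^{1,4}$.

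With this $D$, solve the linear problem
\[
-\div\sigma_\tau\big(D;\nb U,\ \tau\tilde Z\cdot\nb D+\tau\Gamma(D)\nb U\big)+\nb P=-\tau\big(\tilde Z\cdot\nb\tilde U-\tfrac12\tilde U+(\nb D)^\top\tilde H\big)
\]
for $V=U-U_*\in H^1_{0,\sigma}$. It is coercive by \eqref{coer} for $(\sigma_\tau,\tau\Gamma)$, with $b=\tau\Gamma M$. On bounded subsets of $\mathcal X$, the coefficients are precompact in $C^0$ and $\tilde Z\cdot\nb D$ is precompact in $L^2$. The right side is bounded in $L^{4/3}$, hence precompact in $H^{-1}$.

Thus $(\tau,\tilde V,\tilde\phi)\mapsto(V,\phi)$ is continuous and compact, and it is constant for $\tau=0$. Its fixed points solve \eqref{ap1}--\eqref{ap2}. For them, Proposition \ref{apriori} bounds $V$ in $H^1$, and bounds $H$ and $\tau F_\e'(D)$ in $L^2$. Then \eqref{semi} bounds $\phi$ in $W^{1,4}$. The Leray--Schauder theorem gives a fixed point at $\tau=1$.
\end{proof}

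\section{Self-similar solutions with large data}\label{S5}

The approximate profiles will converge strongly away from a compact set of zero capacity. We first show that such a set cannot carry a force, and then complete the construction.

\subsection{Sets of zero capacity}

Let $K$ be compact with zero Newtonian capacity. Take the equilibrium measure of the closed $2/j$-neighborhood of $K$ and mollify it at scale $1/j$. This gives functions $0\le\omega_j\in C_c^\infty$ with $\int\omega_j\to0$. Their potentials $\eta_j=|y|^{-1}*\omega_j$ satisfy
\begin{equation}\label{cap}
0\le\eta_j\le1,\quad\eta_j=1\text{ near }K,\quad\eta_j\to0\text{ off }K,\quad\int|\nb\eta_j|^2=4\pi\int\eta_j\omega_j\to0.
\end{equation}

\begin{lem}\label{remove}
Let $m$ be a finite $\R^3$-valued measure supported on a compact set of zero capacity. Suppose that $M\in L^2_\loc(\R^3)$, $f\in L^1_\loc(\R^3)$, and
\[
\int M:\nb\psi+f\cdot\psi\,dy+\int\psi\cdot dm=0
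\]
for all divergence-free $\psi\in C_c^\infty(\R^3)$. Then $m=0$.
\end{lem}

\begin{proof}
Write $dm=b\,d|m|$ with $|b|=1$. If $m\ne0$, there are a unit vector $n$ and a compact set $K$ of zero capacity such that $|m|(K)>0$ and $|b-n|\le\frac14$ on $K$. With $\omega_j$ as above, form the Stokes potentials
\[
\psi_j=\Big(\frac n{|y|}+\frac{(n\cdot y)y}{|y|^3}\Big)*\omega_j=2\,\mathbb P(\eta_jn),
\]
where $\mathbb P$ is the Helmholtz projection. They are smooth and divergence free, and
\[
|\psi_j|\le2\eta_j\le2,\qquad\psi_j\cdot n\ge\eta_j,\qquad\norm{\nb\psi_j}_{L^2}\le2\norm{\nb\eta_j}_{L^2}\to0.
\]
Also $\psi_j\to0$ in $C^\infty_\loc(\R^3\setminus K)$. We may therefore cut them off on a fixed large annulus and restore the divergence condition there by Bogovskii corrections tending to zero in $C^1$.

Test with the resulting fields. The term with $M$ tends to zero. By dominated convergence, so do the term with $f$ and the integral against $m$ outside $K$. But $\psi_j\cdot b\ge\frac12$ on $K$. Hence $|m|(K)=0$, a contradiction.
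\end{proof}

\subsection{Construction of self-similar solutions}

\begin{proof}[Proof of Theorem \ref{main}]
For large $k$, let $(U_k,D_k,H_k)$ be given by Proposition \ref{exist} with $R=k$ and $\e=1/k$. Extend $V_k$, $\phi_k$ and $H_k$ by zero. By Proposition \ref{apriori}, along a subsequence,
\[
V_k\rightharpoonup V\text{ in }H^1(\R^3),\qquad\phi_k\rightharpoonup\phi\text{ in }L^6(\R^3),\qquad(\nb\phi_k,H_k)\rightharpoonup(\nb\phi,H)\text{ in }L^2(\R^3).
\]
Moreover $U_k\to U=U_*+V$ and $D_k\to D=D_*+\phi$ in $L^4_\loc$ and a.e. The bound on $F_\e(D_k)$ gives $|D|=1$. We may also assume that $e_k\,dy\rightharpoonup\mu$, where $\mu$ is at most $C(1+|y|)^{-2}dy$ plus a finite measure.

\emph{The singular set.} Choose $r_1>0$ with $r_1\sup_k\norm{H_k}_{L^2}^2\le\theta_1/2$, and let
\[
\Sigma=\{y:\ \mu(\overline B_r(y))\ge\theta_1r/2\text{ for all }0<r\le r_1\}.
\]
This set is closed. It is bounded because $\mu(\overline B_{r_1}(y))\to0$ as $|y|\to\infty$. By (F1) and (F3), it has finite $\cH$ measure and zero capacity.

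Each point outside $\Sigma$ is the center of a ball on which Theorem \ref{small} applies to $D_k$ for all large $k$. Thus, locally in $\R^3\setminus\Sigma$, the maps $D_k$ are bounded in $H^2$ and converge in $W^{1,4}$. On the same sets $F'_\e(D_k)$ is bounded in $L^2$ and $F_\e(D_k)\to0$ in $L^1$.

\emph{The director equation.} Passing to the limit in \eqref{ap2} gives $H=Z\cdot\nb D+\Gamma(D)\nb U$ in $\R^3$. In particular, $H\cdot D=0$. Since $D_k\times F'_\e(D_k)=0$, the limit of the definition of $H_k$ gives \eqref{weakh} for $(D,H)$ and all $\zeta$ supported away from $\Sigma$. For a general $\zeta$, use $(1-\eta_j)\zeta$, with $\eta_j$ as in \eqref{cap} for $K=\Sigma$. The term containing $\nb\eta_j$ tends to zero, since $\pd_QW\in L^2_\loc$. The other terms converge by dominated convergence. So \eqref{weakh} holds for all $\zeta$.

\emph{The momentum equation.} The forces $(\nb D_k)^\top H_k$ are bounded in $L^1_\loc$. Along a subsequence they converge as measures to $(\nb D)^\top H\,dy+m$, where $m$ is supported on $\Sigma$. All other terms of \eqref{ap1}, tested with a divergence-free field, converge to their expected limits. Apply Lemma \ref{remove} with
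\[
M=\sigma(D;\nb U,H),\qquad f=Z\cdot\nb U-\tfrac12U+(\nb D)^\top H.
\]
It gives $m=0$. By de Rham's theorem, \eqref{prof} holds in $\R^3$ with a pressure $P\in L^q_\loc$, $1<q<\frac32$.

Now define $(u,\pi,d,h)$ by \eqref{profile}. The fields $U-u_0$, $\nb D-\nb d_0$, $\nb U$ and $H$ are in $L^2(\R^3)$, and $D-d_0\in L^6(\R^3)$. Scaling gives \eqref{bounds}, and we have a weak solution of \eqref{EL}.

\emph{Smoothness.} We work locally in $\R^3\setminus\Sigma$, where $D\in H^2\subset C^{1/2}$ and $U\in H^1$. Write $D=\Phi(v)$ in a local parametrization $\Phi$ of $\Sp$. Then \eqref{weakh} becomes a strongly elliptic system
\begin{equation}\label{reg1}
a^{ij}(v)\pd_i\pd_jv=b(v)(\nb v,\nb v)+\Phi'(v)^\top H,
\end{equation}
with $a^{ij}$ and $b$ smooth. Eliminating $H$ from the stress in \eqref{prof} gives
\begin{equation}\label{reg2}
-\div\big(\mathbb A(D)\nb U\big)+\nb P=\div\sigma(D;0,Z\cdot\nb D)-f,
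\end{equation}
where $\mathbb A(z)M=\sigma(z;M,\Gamma(z)M)$. By \eqref{coer}, $\mathbb AM:M\ge c|M^{\sym}|^2$ for trace-free $M$. Since $\div(\nb U)^\top=0$, we may subtract $\frac c2M^\top$ from $\mathbb AM$, which makes it positive definite on trace-free matrices. So \eqref{reg2} is a Stokes system with H\"older coefficients, and the interior $L^q$ and Schauder theories apply \cite{GM,DK}.

Initially $Z\cdot\nb D\in L^3$ and $f\in L^{3/2}$, so \eqref{reg2} gives $\nb U\in L^3$. Then $H\in L^3$, and \eqref{reg1} gives $D\in W^{2,3}$. Thus $U$ and $\nb D$ lie in every $L^q$ with $q<\infty$, and $f\in L^q$ for all $q<3$. Repeating these steps gives $U\in W^{1,q}$ and $D\in W^{2,q}$ for all finite $q$. Schauder estimates, applied alternately to \eqref{reg2} and \eqref{reg1}, now show that $U$, $P$ and $D$ are smooth.
\end{proof}

\begin{remark}\label{rem-stress}
Passing to the limit in \eqref{T} gives
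\[
-(\nb D)^\top H=\div\big(WI-(\nb D)^\top\pd_QW+\cT\big)
\]
for a finite matrix-valued measure $\cT$ supported on $\Sigma$. This measure may be viewed as the tension of the threads discussed in \cite{LW}. It does not enter \eqref{EL}. We have not shown that $\div\cT=0$, which is equivalent to \eqref{Ericksen} holding across $\Sigma$.
\end{remark}

\end{document}
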